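\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\let\eps=\varepsilon
\let\rho=\varrho

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of a theorem of Reiher and Schoen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher and Schoen showed that if $E(A)\ge |A|^3/K$, then some $A'\subseteq A$
satisfies $|A'|\ge(1-\eps)K^{-1/2}|A|$ and $|A'-A'|\le 2^{33}\eps^{-9}K^4|A'|$.
We derive this, with $2^6\eps^{-2}$ in place of $2^{33}\eps^{-9}$, from one
averaging argument and one application of H\"older's inequality. A variant of
the proof replaces $K^4$ by $K^{3+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $A$ is an \emph{additive set}, that is, a finite nonempty
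set of elements of some abelian group. We write $r(d)=r(-d)$ for the number of
pairs $(a_1,a_2)\in A^2$ with $a_1-a_2=d$. The \emph{energy} of $A$ is
\begin{equation}\label{eq:energy}
  E(A)=\bigl|\{(x,a,c)\in A^3\colon a+c-x\in A\}\bigr|=\sum_{d\in A-A}r(d)^2\,.
\end{equation}
A small difference set forces the energy to be large. Conversely, Balog and
Szemer\'edi~\cite{BS} discovered that a set of large energy has a large subset
with few differences, and Gowers~\cite{G} proved this with polynomial bounds.
After further work, notably by Balog~\cite{B}, it was shown by Schoen~\cite{S}
that $E(A)\ge|A|^3/K$ guarantees a subset $A'$ with $|A'|\ge\Omega(|A|/K)$ and
$|A'-A'|\le O(K^4|A'|)$. Reiher and Schoen~\cite[Theorem~1.2]{RS} then found a
much larger subset, without losing anything in the exponent~$4$.

\begin{thm}[Reiher and Schoen]\label{thm:RS}
Let $K\ge1$ and $0<\eps<1/2$. If $E(A)\ge|A|^3/K$, then some $A'\subseteq A$
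satisfies $|A'|\ge(1-\eps)K^{-1/2}|A|$ and $|A'-A'|\le2^{33}\eps^{-9}K^4|A'|$.
\end{thm}

As they point out, a union of about $K^{1/2}$ independent subgroups of the same
large order shows that the bound on $|A'|$ is essentially optimal. Their proof
distinguishes whether or not the differences with $r(d)\ge K^{-1/2}|A|$ carry a
noticeable part of the energy. If they do, $A'$ is found inside a set
$A\cap(A+d)$. Otherwise a lemma on real sequences selects a suitable set of
popular differences, and a lemma on paths of length four is applied to the
associated graph. Song~\cite{Song} gave an algorithmic version for sets of
integers, with an absolute constant instead of $1-\eps$. A short proof with the
weaker bounds $|A'|\ge|A|/(4K)$ and $|A'-A'|\le O(K^6|A'|)$, due to Schoen, is
presented by Kowalski~\cite{Kow}.

Our purpose is to prove Theorem~\ref{thm:RS} without a case distinction,
without selecting popular differences, and without a lemma on graphs. The
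dependence on $\eps$ improves along the way.

\begin{thm}\label{thm:main}
Let $K\ge1$ and $0<\eps<1/2$. If $E(A)\ge|A|^3/K$, then some $A'\subseteq A$
satisfies
\[
  |A'|\ge(1-\eps)K^{-1/2}|A|
  \quad\text{and}\quad
  |A'-A'|\le2^{6}\eps^{-2}K^4|A'|\,.
\]
\end{thm}

The complete proof is contained in Sections~\ref{sec:prelim}
and~\ref{sec:proof} and quotes no earlier result. Its general plan is the
dependent random choice of Gowers~\cite{G} (see also~\cite{SSV,FS}), which
underlies~\cite{S,RS} as well: one chooses a point by averaging, keeps those
elements that behave well with respect to it, and shows that all their
differences have many representations. Dividing by a number of representations,
as we do in~\eqref{eq:f} below, is akin to the conditionally independent trials
in Tao's entropy version of the theorem~\cite{T}. The simplification comes from
the particular weight~\eqref{eq:f}, which treats all levels of popularity at
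once, and from reading off the size of $A'$ directly from the triples
in~\eqref{eq:energy}.

Reiher and Schoen also raised the problem of replacing $K^4$ by $K^3$.
Bloom~\cite{Bl} reached $K^{100/27+o(1)}$ for a subset of size
$K^{-100/81-o(1)}|A|$, and it is known that no exponent below
$\log(4)/\log(27/16)\approx2.649$ is possible (see the introductions
of~\cite{Bl,RS}). In Section~\ref{sec:cube}, which is not needed for
Theorem~\ref{thm:main}, we use a second weight to obtain $K^3$ up to a
logarithm.

\begin{thm}\label{thm:cube}
Under the hypotheses of Theorem~\ref{thm:main}, some $A'\subseteq A$ satisfies
$|A'|\ge(1-\eps)K^{-1/2}|A|$ and $|A'-A'|\le2^{12}\eps^{-4}K^3(2+\log K)|A'|$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

Put $n=|A|$ and $E=E(A)$, and let $\rho(s)=\sum_{c\in A}r(s-c)$ be the number of
ways to write $s=a_1+a_2-a_3$ with $a_1,a_2,a_3\in A$. For $x,a\in A$ we define
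\begin{equation}\label{eq:f}
  f(x,a)=\sum_{c\in A}\frac{r(c-x)^2}{\rho(a+c-x)}\,,
\end{equation}
where all denominators are clearly positive. We need two facts about $f$. The
first says that it is small on average.

\begin{lem}\label{lem:average}
For each $a\in A$ we have $\sum_{x\in A}r(a-x)f(x,a)\le E$.
\end{lem}

\begin{proof}
Grouping the pairs $(x,c)$ according to $t=c-x$, we obtain
\[
  \sum_{x\in A}r(a-x)f(x,a)
  =\sum_{t\in A-A}\frac{r(t)^2}{\rho(a+t)}\sum_{c\in A\cap(A+t)}r(a+t-c)\,.
\]
The inner sum is at most $\rho(a+t)$, so the claim follows
from~\eqref{eq:energy}.
\end{proof}

The second fact turns an upper bound on $f$ into an upper bound on a difference
set.

\begin{lem}\label{lem:holder}
Let $x\in A$ and $B\subseteq A$. If $f(x,a)\le M$ for all $a\in B$, then
\[
  |B-B|\Bigl(\sum_{c\in B}r(c-x)\Bigr)^4\le M^2n^6|B|\,.
\]
\end{lem}

\begin{proof}
The function $\sigma(d)=\sum_s\rho(s+d)\rho(s)$ is nonnegative and has total
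sum $n^6$. Given $a,b\in B$ we set $u_c=\rho(a+c-x)$ and $v_c=\rho(b+c-x)$.
H\"older's inequality with four factors yields
\begin{align*}
  \Bigl(\sum_{c\in B}r(c-x)\Bigr)^4
  &\le\Bigl(\sum_{c\in B}\frac{r(c-x)^2}{u_c}\Bigr)
      \Bigl(\sum_{c\in B}\frac{r(c-x)^2}{v_c}\Bigr)
      \Bigl(\sum_{c\in B}u_cv_c\Bigr)
      \Bigl(\sum_{c\in B}1\Bigr)\\
  &\le M^2\sigma(a-b)|B|\,.
\end{align*}
Now choose one pair $(a,b)$ for each difference in $B-B$ and add up.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a pair $(x,a)\in A^2$ \emph{good} if $f(x,a)\le2n/\eps$, and \emph{bad}
otherwise. By Lemma~\ref{lem:average} we have
$\sum_{x,a\in A}r(a-x)f(x,a)\le nE$, and therefore
\begin{equation}\label{eq:bad}
  \sum_{(x,a)\text{ bad}}r(a-x)\le\frac{\eps E}2\,.
\end{equation}

Consider the $E$ triples $(x,a,c)\in A^3$ with $a+c-x\in A$. Each pair $(x,a)$
extends to exactly $r(a-x)$ of them, and the roles of $a$ and $c$ are
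symmetric. So by~\eqref{eq:bad} there are at least $(1-\eps)E$ triples for
which both $(x,a)$ and $(x,c)$ are good. Some $x\in A$ is the first entry of at
least $(1-\eps)E/n$ of these. Thus the set
$A'=\{a\in A\colon(x,a)\text{ is good}\}$ satisfies
\begin{equation}\label{eq:pairs}
  \bigl|\{(a,c)\in A'\times A'\colon a+c-x\in A\}\bigr|\ge\frac{(1-\eps)n^2}K\,.
\end{equation}

The left side of~\eqref{eq:pairs} is at most $|A'|^2$, whence
$|A'|\ge(1-\eps)K^{-1/2}n$. It is also at most $\sum_{c\in A'}r(c-x)$, so this
sum is at least $n^2/(2K)$. Lemma~\ref{lem:holder} now gives
\[
  |A'-A'|\le\Bigl(\frac{2K}{n^2}\Bigr)^4\Bigl(\frac{2n}\eps\Bigr)^2n^6|A'|
  =2^6\eps^{-2}K^4|A'|\,.
\]
This proves Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:RS}. \qed

\section{The proof of Theorem~\ref{thm:cube}}\label{sec:cube}

By decreasing $K$ we may assume $E=n^3/K$. Let $w(d)=r(d)^2$ and form the
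convolutions $F=w*w$ and $H=w*F$, so that $\sum_dH(d)=E^3$. For $a\in A$ and
$t\in A-A$ put $\tau(a,t)=\sum_{y\in A\cap(A-t)}r(a-y)>0$. Instead of $f$ we
use the two weights
\[
  g(x,a)=\sum_{c\in A}\frac{w(c-x)}{\tau(a,c-x)}
  \quad\text{and}\quad
  h(x,b)=\sum_{y\in A}\frac{w(y-x)}{F(y-b)}
  \qquad(x,a,b\in A)\,.
\]
Grouping by $t=c-x$ as in Lemma~\ref{lem:average}, and using
$\sum_{x\in A}w(y-x)w(x-b)\le F(y-b)$, respectively, we find
\begin{equation}\label{eq:averages}
  \sum_{x,a\in A}r(a-x)g(x,a)=nE
  \quad\text{and}\quad
  \sum_{x,b\in A}r(b-x)^2h(x,b)\le n^2\,.
\end{equation}
Moreover, $\sum_{c\in A}\tau(a,c-x)=\sum_{y\in A}r(a-y)r(y-x)$. Two applications
of the Cauchy--Schwarz inequality therefore show, for all $x,a,b\in A$, that
\begin{equation}\label{eq:CS}
\begin{split}
  \Bigl(\sum_{c\in A}r(c-x)\Bigr)^4
  &\le g(x,a)^2\Bigl(\sum_{y\in A}r(a-y)r(y-x)\Bigr)^2\\
  &\le g(x,a)^2h(x,b)\sum_{y\in A}w(a-y)F(y-b)\\
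  &\le g(x,a)^2h(x,b)H(a-b)\,.
\end{split}
\end{equation}

This time we call $(x,a)$ good if $g(x,a)\le4n/\eps$ and
$r(a-x)h(x,a)\le4K/(\eps n)$. By~\eqref{eq:averages}, the pairs violating
either one of these conditions contribute at most $\eps E/4$ to the sum of
$r(a-x)$, so~\eqref{eq:bad} remains valid. As in Section~\ref{sec:proof} we get
some $x\in A$ for which $B=\{a\in A\colon(x,a)\text{ is good}\}$
satisfies~\eqref{eq:pairs} in place of $A'$. In particular,
$\sum_{c\in A}r(c-x)\ge n^2/(2K)$.

List $B=\{b_1,\dots,b_m\}$ so that the numbers $r_i=r(b_i-x)$ are
nonincreasing, and set $k=\lceil(1-\eps)K^{-1/2}n\rceil\le m$. Of the pairs
counted in~\eqref{eq:pairs}, fewer than $(1-\eps)^2n^2/K$ have both entries in
$\{b_1,\dots,b_{k-1}\}$. Consequently,
\[
  2\sum_{i=k}^mr_i\ge\frac{\eps(1-\eps)n^2}K\ge\frac{\eps n^2}{2K}\,.
\]
Writing $L=2+\log K$ we have $\sum_{i=k}^m1/i\le1+\log(n/k)\le L$, so there is
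some $j\in[k,m]$ with $jr_j\ge\eps n^2/(4KL)$. The set $A'=\{b_1,\dots,b_j\}$
has the required size, and every $b\in A'$ satisfies
\[
  h(x,b)\le\frac{4K}{\eps nr_j}\le\frac{16K^2L|A'|}{\eps^2n^3}\,.
\]
Now~\eqref{eq:CS} yields $H(a-b)\ge2^{-12}\eps^4n^9/(K^6L|A'|)$ for all
$a,b\in A'$. Since $H$ is nonnegative with total sum $n^9/K^3$, we conclude
that $|A'-A'|\le2^{12}\eps^{-4}K^3L|A'|$. \qed

\begin{thebibliography}{99}

\bibitem{B}
A.~Balog, \emph{Many additive quadruples}, Additive combinatorics, CRM Proc.
Lecture Notes, vol.~43, Amer. Math. Soc., Providence, RI, 2007, 39--49.

\bibitem{BS}
A.~Balog and E.~Szemer\'edi, \emph{A statistical theorem of set addition},
Combinatorica \textbf{14} (1994), 263--268.

\bibitem{Bl}
T.~F.~Bloom, \emph{Control and its applications in additive combinatorics},
arXiv:2501.09470.

\bibitem{FS}
J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures
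Algorithms \textbf{38} (2011), 68--99.

\bibitem{G}
W.~T.~Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic
progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

\bibitem{Kow}
E.~Kowalski, \emph{Exponential sums over small subgroups, revisited},
arXiv:2401.04756.

\bibitem{RS}
C.~Reiher and T.~Schoen, \emph{Note on the theorem of Balog, Szemer\'edi, and
Gowers}, Combinatorica \textbf{44} (2024); arXiv:2308.10245.

\bibitem{S}
T.~Schoen, \emph{New bounds in Balog--Szemer\'edi--Gowers theorem},
Combinatorica \textbf{35} (2015), 695--701.

\bibitem{Song}
Z.~Song, \emph{An output-size-optimal algorithmic Balog--Szemer\'edi--Gowers
theorem}, Electronic Colloquium on Computational Complexity, Report 148 (2026).

\bibitem{SSV}
B.~Sudakov, E.~Szemer\'edi, and V.~H.~Vu, \emph{On a question of Erd\H{o}s and
Moser}, Duke Math. J. \textbf{129} (2005), 129--155.

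\bibitem{T}
T.~Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin.
Probab. Comput. \textbf{19} (2010), 603--639.

\end{thebibliography}

\end{document}
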